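\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rr}{\textsf{RR}}
\newcommand{\SLS}{\textsf{SLS}}
\newcommand{\RP}{\textsf{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\ms}{\mathbf{s}}
\newcommand{\mv}{\mathbf{v}}
\newcommand{\mw}{\mathbf{w}}

\title{Optimal Consistency--Robustness Bounds for Non-Clairvoyant Scheduling:\\ Every Number of Jobs, and Randomized Algorithms}
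\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the consistency--robustness tradeoff for minimizing total completion time on one machine, when processing times are unknown but predicted.
For $n$ jobs, \citet{LCL} proved a lower bound $\Phi^{(n)}(\lambda)$ on the robustness of deterministic $(1+\lambda)$-consistent algorithms, matched it within a factor $3/2$, and conjectured that it is exact. \citet{BP} settled the worst case over $n$.
We prove the conjecture for every $n$ and every admissible $\lambda$, with an algorithm that needs only a predicted order of the jobs.
We then consider randomized algorithms, for which the best known robustness was $(3\lambda)^{-1/2}+O(1)$. We show that the correct exponent is $1/3$ and find the leading constant: the optimal robustness is $(1+o(1))(3/(40\lambda))^{1/3}$ as $\lambda\downarrow0$.
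With only a predicted order, the optimal randomized robustness is still $\Theta(\lambda^{-1/3})$, but with a strictly larger constant.
\end{abstract}

\section{Introduction}

A \emph{learning-augmented algorithm} receives an untrusted prediction about its input \citep{LV,KPS}. Its \emph{consistency} is its competitive ratio when the prediction is accurate, and its \emph{robustness} is its competitive ratio when the prediction is arbitrary. Single-machine non-clairvoyant scheduling \citep{MPT} was one of the first problems studied in this framework. The basic question is how small the robustness of a $(1+\lambda)$-consistent algorithm can be.

For deterministic algorithms and a fixed number $n$ of jobs, \citet{WZ} gave a lower bound and showed it to be exact for $n=2$. \citet{LCL} strengthened it to an implicitly defined function $\Phi^{(n)}(\lambda)$ and gave an algorithm with robustness at most $\frac32\Phi^{(n)}(\lambda)$. Their bounds do not meet for $n\ge5$, and they conjectured that the lower bound is the truth.

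In the \emph{worst-case-$n$ regime}, one guarantee must hold for all $n$. Here \citet{BP} proved that the best consistency of a deterministic $\gamma$-robust algorithm, for $\gamma>2$, is
\[
\gamma\Bigl(1-\bigl(1-\tfrac{\gamma+2}{\gamma^2}\bigr)^{\gamma/(\gamma+2)}\Bigr),
\]
which corresponds to robustness $\lambda^{-1/2}+O(1)$. Their upper bound does not depend on $n$, so it leaves the conjecture open. They also gave a randomized algorithm with robustness $(3\lambda)^{-1/2}+O(1)$, using predicted processing times. They left open the randomized frontier, and whether randomization helps at all when only an order is predicted. This paper addresses the following questions:
\begin{center}
\textit{What is the exact deterministic tradeoff for each number of jobs? How much can randomization improve it?}
\end{center}

\subsection{Contributions}

\begin{table}[t]
\centering
\caption{Optimal robustness at consistency $1+\lambda$. The randomized rows are for the worst case over $n$, and omit factors $1+o(1)$ as $\lambda\downarrow0$.}
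\label{tab:summary}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Setting} & \textbf{Previous bounds} & \textbf{This work}\\
\midrule
Deterministic, fixed $n$ & $\Phi^{(n)}$ to $\frac32\Phi^{(n)}$ \citep{LCL} & exactly $\Phi^{(n)}$\\
Randomized, predicted times & $\le(3\lambda)^{-1/2}$ \citep{BP} & $(3/(40\lambda))^{1/3}$\\
Randomized, predicted order & $\le\lambda^{-1/2}$ \citep{BP} & $(3/(20\lambda))^{1/3}$ to $(27/(128\lambda))^{1/3}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Consistency--robustness tradeoff.}
We prove the conjecture of \citet{LCL} in full (Theorem~\ref{thm:det-upper} and Corollary~\ref{cor:det}). For every $n\ge2$ and $\gamma\in[\frac{2n}{n+1},n]$, the best consistency of a deterministic $\gamma$-robust algorithm is exactly $1+\Lambda_n(\gamma)$, where
\begin{equation}\label{eq:Lambda}
\Lambda_n(\gamma)\coloneqq\gamma-1-\Bigl(\gamma-1+\frac{(\gamma+1)\alpha}{n+1}\Bigr)\prod_{j=1}^{\alpha}\Bigl(1-\frac{\gamma}{(n+1)(\gamma-2)+j(\gamma+2)}\Bigr),
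\qquad \alpha=\Bigl\lfloor\frac{n+1}{\gamma+1}\Bigr\rfloor .
\end{equation}
The function $\Lambda_n$ is the inverse of $\Phi^{(n)}$. The frontier is the same for predicted processing times and for a predicted order.

For randomized algorithms, we improve the exponent from $1/2$ to $1/3$ and prove a lower bound that matches in the leading constant (Theorems~\ref{thm:rand-lower} and~\ref{thm:rand-upper}). The exponent $1/3$ is also attained with a predicted order, which answers the question of \citet{BP}. The constant is then strictly larger. Thus processing times are more useful than an order to a randomized algorithm, although they are not to a deterministic one. Table~\ref{tab:summary} summarizes these results.

\paragraph{Technical contributions.}
\textit{Deterministic algorithms: superposition.} A sorted instance is a nonnegative combination of \emph{layers}, each made of $k\le n$ unit jobs. We add up the optimal schedules of the layers, synchronized at job completions. The online cost is linear under this operation and the offline optimum is superadditive, so robustness is preserved. The height of a layer can be discovered while it is being scheduled, so an order suffices. Consistency then reduces to the monotonicity of $\Lambda_k(\gamma)$ in $k$, which we prove by interpolating in $k$.

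\textit{Randomized algorithms: one probe.} A deterministic algorithm must give some service to all waiting jobs, in case they are very short. But short waiting jobs are dangerous only if many of them are short, and this can be detected by running one random waiting job. We find the asymptotically optimal joint law of the position of this job and the service it receives, together with a matching hard distribution.

\subsection{Related Work}

\paragraph{Learning-Augmented Algorithms.}
The framework originates with \citet{LV} and \citet{KPS}. Optimal or asymptotically optimal tradeoffs are known for ski rental \citep{WZ}, online conversion \citep{Sun} and metrical task systems \citep{CSW}, among other problems.

\paragraph{Non-Clairvoyant Scheduling.}
\citet{KPS} obtained robustness $2+1/\lambda$, and \citet{BCLS} obtained $1+1/\lambda$. Predicted orders were introduced by \citet{LM}. Both \citet{LCL} and \citet{BP} report a concurrent anonymous submission with robustness $\min\{2\lambda^{-1/2},2+\lambda^{-1/2}\}$.

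We use several earlier ideas. The deterministic lower bound, the unit-job profile behind it, and the reduction to the time of error detection are due to \citet{LCL}, who build on the adversary of \citet{WZ}. The invariant that the cost so far is at most $\gamma$ times the optimum of the service so far is the basis of the algorithm of \citet{BP}. Both papers decompose instances into gaps or layers in their analyses; here the decomposition also defines the algorithm. \citet{IKMP} test predictions on randomly sampled jobs, with the different aim of bounding the cost in terms of an error measure.

\section{Problem Formulation and Preliminaries}\label{sec:problem}

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$ and $N_i=n+1-i$. Empty sums are $0$ and empty products are $1$.

\subsection{The Classic Non-Clairvoyant Scheduling Problem}

There are $n$ jobs with sizes $x_1,\dots,x_n>0$, all present at time $0$. An algorithm divides a unit-speed machine among the unfinished jobs, and learns $x_j$ only when job $j$ completes. Its cost $\alg$ is the sum of the completion times. Let $\ms(\tau)$ be the vector of service received by clock time $\tau$. Let $K(\tau)$ be the cost paid by then, that is, the integral over $[0,\tau]$ of the number of unfinished jobs.

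Offline, shortest job first is optimal. For $\mw\in\mathbb R^n_{\ge0}$ its cost is
\begin{equation}\label{eq:opt}
\opt(\mw)=\min_{\pi}\sum_{j}j\,w_{\pi(j)}=\sum_jw_j+\sum_{i<j}\min\{w_i,w_j\}=\int_0^\infty\binom{|\{j:w_j>t\}|+1}{2}\,dt,
\end{equation}
where $\pi$ ranges over permutations. Hence $\opt$ is monotone, positively homogeneous and superadditive. \emph{Round-Robin} ($\rr$) shares the machine equally among the unfinished jobs, and costs at most $\frac{2n}{n+1}\opt$ \citep{MPT}.

\begin{lemma}[\citealp{LCL}]\label{lem:rr}
If an algorithm runs $\rr$ from time $\tau$ on, then $\alg\le K(\tau)+2\,\opt(\mx)$. If moreover $K(\tau)\le\gamma\,\opt(\ms(\tau))$ with $\gamma\ge\frac{2n}{n+1}$, then $\alg\le\gamma\,\opt(\mx)$.
\end{lemma}
\begin{proof}
The cost after $\tau$ is at most $\frac{2n}{n+1}\opt(\mx-\ms(\tau))$, and $\opt(\ms(\tau))+\opt(\mx-\ms(\tau))\le\opt(\mx)$.
\end{proof}

\subsection{Non-Clairvoyant Scheduling with Predictions}

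In the \emph{processing-time model} the algorithm receives a positive vector $\my$, which is accurate if $\my=\mx$. In the \emph{ordinal model} it receives an order of the jobs, which is accurate if the sizes are nondecreasing along it. We index jobs in the predicted order, so that $y_1\le\dots\le y_n$ in the first model, and we set $x_0=y_0=0$. Every ordinal algorithm is also a processing-time algorithm.

\begin{definition}[Consistency and Robustness]
An algorithm is \textbf{$(1+\lambda)$-consistent} if $\E[\alg]\le(1+\lambda)\opt(\mx)$ whenever the prediction is accurate. It is \textbf{$\gamma$-robust} if $\E[\alg]\le\gamma\,\opt(\mx)$ for all instances and predictions. The instance and the prediction are fixed before the algorithm draws its random bits.
\end{definition}

\section{Lower Bounds}\label{sec:lb}

We first put the deterministic lower bound into a form from which an algorithm can be built. We then prove a lower bound for randomized algorithms.

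\subsection{The Deterministic Lower Bound in Closed Form}

Fix $n\ge2$ and $\gamma\ge\frac{2n}{n+1}$. For $k\in[n]$, let $\Lambda_k(\gamma)$ be given by \eqref{eq:Lambda} with $k$ in place of $n$, and put
\[
\alpha_k=\Bigl\lfloor\frac{k+1}{\gamma+1}\Bigr\rfloor\le k-1,\qquad D_{k,j}=(k+1)(\gamma-2)+j(\gamma+2).
\]

\begin{definition}[Unit Schedule]\label{def:unit}
For $0\le i\le k$, let
\[
q_{k,i}=\frac{k}{k-i}\prod_{j=1}^i\Bigl(1-\frac{\gamma}{D_{k,j}}\Bigr)\quad(i\le\alpha_k),\qquad q_{k,i}=q_{k,\alpha_k}\quad(i>\alpha_k).
\]
Let $\mv_{k,i}\in\mathbb R^k$ have its first $i$ coordinates equal to $1$ and the others equal to $1-q_{k,i}$. The \textbf{unit schedule} $S_k$ processes $k$ unit jobs by moving the service vector, at full speed, along straight segments through $\mv_{k,0}=\mathbf 0,\mv_{k,1},\dots,\mv_{k,k}$. Its cost on reaching $\mv_{k,i}$ is
\[
K_{k,i}=\sum_{j=1}^i(k+1-j)\,\|\mv_{k,j}-\mv_{k,j-1}\|_1 .
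\]
\end{definition}

\begin{lemma}\label{lem:unit}
For every $k\in[n]$:
\begin{enumerate}[label=(\alph*),nosep]
\item $1=q_{k,0}\ge q_{k,1}\ge\dots\ge q_{k,k}\ge0$, and all of these are positive if $\gamma>\frac{2n}{n+1}$;
\item $K_{k,i}\le\gamma\,\opt(\mv_{k,i})$ for all $i$, with equality for $i\le\alpha_k$;
\item $K_{k,k}=(1+\Lambda_k(\gamma))\binom{k+1}2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:unit}. \citet{LCL} define $\Phi^{(n)}(\lambda)$ as the value of $\gamma$ in the solution of their \emph{Order-$\alpha$ System}. The unknowns of this system are $\gamma$ and the common service of the waiting jobs at the first $\alpha$ completions. Its equations are the equalities in (b) for $1\le i\le\alpha$, together with $K_{n,n}=(1+\lambda)\binom{n+1}2$. The depth $\alpha$ is chosen so that $\frac{n-\alpha}{\alpha+1}\le\gamma\le\frac{n+1-\alpha}{\alpha}$, and adjacent choices agree at the endpoints. They show that $\Phi^{(n)}$ is a decreasing bijection from $[0,\frac{n-1}{n+1}]$ onto $[\frac{2n}{n+1},n]$.

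By Lemma~\ref{lem:unit}, $S_n$ solves this system with $\lambda=\Lambda_n(\gamma)$. Hence $\Lambda_n$ is the inverse of $\Phi^{(n)}$. (At the breakpoints, the product in \eqref{eq:Lambda} already appears in their asymptotic analysis.) Their lower bound therefore reads as follows; Appendix~\ref{app:det-lower} gives a short proof for completeness.

\begin{theorem}[\citealp{LCL}]\label{thm:det-lower}
Let $n\ge2$ and $\gamma\in[\frac{2n}{n+1},n]$. In either model, a deterministic $\gamma$-robust and $(1+\lambda)$-consistent algorithm for $n$ jobs has $\lambda\ge\Lambda_n(\gamma)$.
\end{theorem}

\subsection{A Lower Bound for Randomized Algorithms}

\begin{theorem}\label{thm:rand-lower}
Suppose a randomized algorithm is $\gamma$-robust and $(1+\lambda)$-consistent for $n=\lceil2\gamma\rceil$ jobs. As $\gamma\to\infty$,
\[
\lambda\ge\Bigl(\frac3{40}-o(1)\Bigr)\gamma^{-3}\ \text{ in the processing-time model},\qquad
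\lambda\ge\Bigl(\frac3{20}-o(1)\Bigr)\gamma^{-3}\ \text{ in the ordinal model}.
\]
\end{theorem}

\paragraph{Proof Sketch for Theorem~\ref{thm:rand-lower}.}
The predictions are all close to $1$, but increase just fast enough that reordering the jobs does not help. Early service given to job $j$ then delays $j-1$ other jobs. In the attack, job $1$ has size $1$ and job $j\ge2$ is uniform on $(0,\delta/(j-1))$, where $\delta=6/(5n)$. With this choice, each unit of detection probability costs a delay of at least $\delta$, whichever jobs the algorithm tests. The attack has expected optimum about $3/2$, and it costs $n\approx2\gamma$ if undetected, so it must be detected with probability about $1/4$. An ordinal algorithm does not know the scale of the instance and must spread its tests over time, which costs another factor of $2$. The full proof is in Appendix~\ref{app:rand-lower}.

\section{Algorithms and Upper Bounds}\label{sec:ub}

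\subsection{An Optimal Deterministic Algorithm: Superposed Layer Schedule}

For $\ell\in[n]$, \emph{layer} $\ell$ consists of the $N_\ell$ jobs $\ell,\dots,n$ and has height $\Delta_\ell=x_\ell-x_{\ell-1}$. For $\ell-1\le i\le n$, define
\[
\mw_{\ell,i}=(\underbrace{0,\dots,0}_{\ell-1},\ \mv_{N_\ell,\,i-\ell+1})\in\mathbb R^n,\qquad \kappa_{\ell,i}=K_{N_\ell,\,i-\ell+1}.
\]
These are the service vector and the cost of the unit schedule of layer $\ell$ when it completes job $i$. In particular $\mw_{\ell,\ell-1}=\mathbf 0$ and $\kappa_{\ell,\ell-1}=0$. The \emph{Superposed Layer Schedule} ($\SLS$, Algorithm~\ref{alg:SLS}) arranges that the service vector equals $\sum_{\ell\le i}\Delta_\ell\mw_{\ell,i}$ when job $i$ completes. For $\gamma=\frac{2n}{n+1}$ we define $\SLS$ to be $\rr$.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{$\SLS$: Superposed Layer Schedule}\label{alg:SLS}
\KwIn{$n$ jobs in predicted order; robustness $\gamma>\frac{2n}{n+1}$}
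\textbf{Interrupt rule.} If, in phase $i$, a job $j>i$ completes, or job $i$ completes with $x_i<x_{i-1}$, run $\rr$ to the end\;
\For{phase $i=1,\dots,n$}{
\textbf{Catch up.} Move the service vector along the segment from $\sum_{\ell<i}\Delta_\ell\mw_{\ell,i-1}$ to $\sum_{\ell<i}\Delta_\ell\mw_{\ell,i}$\;
\textbf{Extend.} Move it in the direction $\mw_{i,i}$ until job $i$ completes, and record $\Delta_i=x_i-x_{i-1}$\;
}
\end{algorithm}

All moves are made at full speed. By Lemma~\ref{lem:unit}(a) they are coordinatewise nonnegative, and they serve only jobs $i,\dots,n$. They use only sizes that are already known. Job $i$ reaches service $x_{i-1}$ exactly at the end of the catch-up step, so the extension step adds $\Delta_i\mw_{i,i}$ unless it is interrupted.

\subsection{The Exact Tradeoff for Every $n$}

The following lemma, proved in Appendix~\ref{app:mono}, says that the widest layer is the most expensive one.

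\begin{lemma}\label{lem:mono}
If $\gamma>\frac{2n}{n+1}$, then $\Lambda_1(\gamma)\le\Lambda_2(\gamma)\le\dots\le\Lambda_n(\gamma)$.
\end{lemma}

\begin{theorem}\label{thm:det-upper}
For every $n\ge2$ and $\gamma\in[\frac{2n}{n+1},n]$, $\SLS$ is $\gamma$-robust and $(1+\Lambda_n(\gamma))$-consistent in the ordinal model.
\end{theorem}

\begin{proof}
At $\gamma=\frac{2n}{n+1}$ the first factor of the product in \eqref{eq:Lambda} vanishes, so $1+\Lambda_n(\gamma)=\gamma$, and the guarantee of $\rr$ applies. Let $\gamma>\frac{2n}{n+1}$.

\emph{The state of the algorithm.} Before an interrupt, $N_i$ jobs are unfinished in phase $i$, so a move costs $N_i$ times its $\ell_1$-length. The same holds in every layer: by Definition~\ref{def:unit},
\[
\kappa_{\ell,i}-\kappa_{\ell,i-1}=N_i\,\|\mw_{\ell,i}-\mw_{\ell,i-1}\|_1\qquad(\ell\le i).
\]
The vectors $\mw_{\ell,i}-\mw_{\ell,i-1}$ are nonnegative, so their lengths add. By induction on $i$, the pair $(K,\ms)$ therefore has the following form in phase $i$:
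\begin{align*}
\text{while catching up:}\quad&\sum_{\ell<i}\Delta_\ell\bigl[(1-u)(\kappa_{\ell,i-1},\mw_{\ell,i-1})+u\,(\kappa_{\ell,i},\mw_{\ell,i})\bigr],&&u\in[0,1];\\
\text{while extending:}\quad&\sum_{\ell<i}\Delta_\ell\,(\kappa_{\ell,i},\mw_{\ell,i})+u\,(\kappa_{i,i},\mw_{i,i}),&&u=s_i-x_{i-1}\ge0 .
\end{align*}
Here $\Delta_\ell\ge0$ for all $\ell<i$, since otherwise the run would already have been interrupted.

\emph{Robustness.} Each pair $(\kappa_{\ell,i},\mw_{\ell,i})$ satisfies $\kappa_{\ell,i}\le\gamma\,\opt(\mw_{\ell,i})$ by Lemma~\ref{lem:unit}(b). Since $\opt$ is homogeneous and superadditive, this inequality passes to nonnegative combinations. Thus $K\le\gamma\,\opt(\ms)$ up to the interrupt, or up to the end if there is none. Lemma~\ref{lem:rr} gives $\alg\le\gamma\,\opt(\mx)$.

\emph{Consistency.} Let $x_1\le\dots\le x_n$. In phase $i$, a job $j>i$ has service at most $\sum_{\ell\le i}\Delta_\ell(1-q_{N_\ell,i-\ell+1})$. This is less than $x_i\le x_j$, because $\Delta_1>0$ and every $q$ is positive. So there is no interrupt. By Lemmas~\ref{lem:unit}(c) and~\ref{lem:mono},
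\[
\alg=\sum_{\ell=1}^n\Delta_\ell\bigl(1+\Lambda_{N_\ell}(\gamma)\bigr)\binom{N_\ell+1}2\le\bigl(1+\Lambda_n(\gamma)\bigr)\sum_{\ell=1}^n\Delta_\ell\binom{N_\ell+1}2=\bigl(1+\Lambda_n(\gamma)\bigr)\opt(\mx).\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:det-lower}, this proves the conjecture of \citet{LCL}.

\begin{corollary}\label{cor:det}
For every $n\ge2$ and $\lambda\in[0,\frac{n-1}{n+1}]$, and in both models, the smallest robustness of a deterministic $(1+\lambda)$-consistent algorithm for $n$ jobs is exactly $\Phi^{(n)}(\lambda)$.
\end{corollary}

For $n=2$, \eqref{eq:Lambda} gives $\Lambda_2(\gamma)=\frac{2-\gamma}{6(\gamma-1)}$, which is the frontier of \citet{WZ}.

\subsection{A Randomized Algorithm: Random Probing}

Suppose that $n\approx2\gamma$, that job $1$ has size $1$, and that the other jobs may have sizes of order $n^{-2}$. Giving all of them service $n^{-2}$ causes a total delay of order $1$, against an optimum of order $n^2$ under accurate predictions. This is the source of the deterministic tradeoff $\lambda\asymp\gamma^{-2}$. Giving that service to one random job causes a delay of order $1/n$, which suggests $\lambda\asymp\gamma^{-3}$.

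To handle general instances, we group the jobs into slightly overlapping windows and use at most one probe per window. Let $\gamma$ be large, let $\eps=\gamma^{-1/2}$, and draw $\xi$ uniformly from $[0,\eps)$. The \emph{windows} are the nonempty sets among
\[
W_r=\bigl\{i\in[n]:\ \xi+r\eps\le\ln N_i<\xi+(r+1)\eps+3/\gamma\bigr\},\qquad r\in\mathbb Z,
\]
counted with multiplicity. For a window $W=\{a,\dots,b\}$ we write
\[
N=N_a,\qquad M=n-b,\qquad\theta=\max\Bigl\{0,\,1-\frac{\gamma}{2N}\Bigr\}.
\]
With predicted processing times, the probe is drawn using the function
\[
f(v)=\int_0^1\max\{0,1-uv\}\,du=\begin{cases}1-v/2,&0\le v\le1,\\ 1/(2v),&v\ge1.\end{cases}
\]
Up to scaling, $f$ is the tail of the job sizes in the attack of Theorem~\ref{thm:rand-lower}. Let $\mathcal D$ be the distribution on $(0,1]\times(0,\gamma]$ with density $f(v)\mathbf 1[uv\le1]/\mu$, where $\mu=\frac54-\frac1{2\gamma}$. Algorithm~\ref{alg:RP} defines \emph{Random Probing} ($\RP$) in both models.

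\begin{algorithm}[t]
\DontPrintSemicolon
\caption{$\RP$: Random Probing}\label{alg:RP}
\KwIn{$n$ jobs in predicted order; a large parameter $\gamma$}
Draw $\xi$. Independently give each window $W=\{a,\dots,b\}$ a probe with probability $\theta$\;
For $i=1,\dots,n$, in \emph{turn} $i$, run job $i$ until it completes, adding the probes as follows\;
\BlankLine
\textbf{Probe (processing-time model).} Draw $(U,V)\sim\mathcal D$. Set $J=b+\lceil UM\rceil$, $h=y_b-y_{a-1}$ and $L=\frac8{15}\theta^2h/\gamma^2$. Just before turn $a$, run job $J$ until its service is at least $VL$\;
\textbf{Probe (ordinal model).} Draw $U$ uniformly from $(0,1]$ and set $J=b+\lceil UM\rceil$. In each turn $i\in W$, give job $J$ the least processing that keeps $s_J\ge\theta^2(s_i-x_{a-1})/\gamma^2$\;
\BlankLine
\textbf{Interrupt rule.} Run $\rr$ to the end as soon as an error is seen. With processing times, an error is a job that completes below its prediction or reaches it unfinished. With an order, it is a job that completes outside its turn, or a job $i$ that completes with $x_i<x_{i-1}$\;
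\end{algorithm}

\begin{theorem}\label{thm:rand-upper}
As $\gamma\to\infty$, uniformly in $n$, $\RP$ is $(\gamma+O(\sqrt\gamma))$-robust and $(1+\lambda)$-consistent, where
\[
\lambda=\Bigl(\frac3{40}+o(1)\Bigr)\gamma^{-3}\ \text{ in the processing-time model},\qquad
\lambda=\Bigl(\frac{27}{128}+o(1)\Bigr)\gamma^{-3}\ \text{ in the ordinal model}.
\]
\end{theorem}

\paragraph{Proof Sketch for Theorem~\ref{thm:rand-upper}.}
For consistency, the expected delay caused by a probe, relative to the optimum of the layers in its window, is proportional to $\theta^3(1-\theta)\gamma^{-3}$. This is largest at $\theta=3/4$, that is, at $N=2\gamma$. For robustness, consider the first job that contradicts the prediction. Layers that begin well before this job contribute enough to $\opt$ to pay for themselves. The remaining layers all begin in one window. If the probe of that window is likely to miss, the Cauchy--Schwarz inequality shows that the jobs after the window contribute a large amount to $\opt$. The full proof is in Appendix~\ref{app:rand-upper}.

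\medskip
The robustness bound is $(1+o(1))\gamma$, so reparametrizing and combining with Theorem~\ref{thm:rand-lower} gives the following.

\begin{corollary}\label{cor:rand}
In the worst-case-$n$ regime, as $\lambda\downarrow0$, the optimal robustness of randomized $(1+\lambda)$-consistent algorithms is $(1+o(1))\bigl(\frac3{40\lambda}\bigr)^{1/3}$ in the processing-time model. In the ordinal model it lies between $(1-o(1))\bigl(\frac3{20\lambda}\bigr)^{1/3}$ and $(1+o(1))\bigl(\frac{27}{128\lambda}\bigr)^{1/3}$.
\end{corollary}

\section{Conclusion and Future Directions}

The deterministic consistency--robustness frontier is now known exactly for every number of jobs, and a predicted order suffices to attain it. Randomization changes the growth of the optimal robustness from $\lambda^{-1/2}$ to $\lambda^{-1/3}$, and it separates the two prediction models.

Our randomized results are asymptotic. We do not determine the randomized frontier at a fixed $\lambda$ or a fixed $n$. In the ordinal model, the constant in front of $\lambda^{-1/3}$ is only located between about $0.531$ and $0.596$, compared with about $0.422$ for processing times. It would also be interesting to know whether superposition gives the exact frontier for weighted jobs.

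\appendix

\section{Properties of the Value Function $\Lambda$}

\subsection{Proof of Lemma~\ref{lem:unit}}\label{app:unit}

\begin{proof}
We drop the subscript $k$. Note that $D_i=\gamma(k+1+i)-2(k+1-i)$, and so
\begin{equation}\label{eq:D}
D_i-\gamma(k+1-i)=2\bigl(i(\gamma+1)-(k+1)\bigr).
\end{equation}
The right-hand side is nonpositive for $i\le\alpha$ and positive for $i>\alpha$.

(a) For $j\ge1$ we have $D_j-\gamma\ge D_1-\gamma=(k+1)\gamma-2k\ge0$, with strict inequality if $\gamma>\frac{2n}{n+1}$. This gives the signs. For $1\le i\le\alpha$, \eqref{eq:D} gives $\gamma/D_i\ge1/(k+1-i)$. Hence $q_i=q_{i-1}\frac{k+1-i}{k-i}(1-\gamma/D_i)\le q_{i-1}$.

(b) Let $T_i=(k-i)q_i$ be the work remaining at $\mv_i$. Then
\[
K_i-K_{i-1}=(k+1-i)(T_{i-1}-T_i),\qquad\opt(\mv_i)=\binom{k+1}2-\frac{k+1+i}2\,T_i .
\]
The slack $E_i=\gamma\,\opt(\mv_i)-K_i$ therefore satisfies $E_0=0$ and
\[
2(E_i-E_{i-1})=(D_i-\gamma)T_{i-1}-D_iT_i .
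\]
For $i\le\alpha$ this is zero, because $T_i=(1-\gamma/D_i)T_{i-1}$. For $i>\alpha$ it equals $q_\alpha(D_i-\gamma(k+1-i))$, which is nonnegative by \eqref{eq:D}.

(c) After $\mv_\alpha$, the remaining $k-\alpha$ jobs are run one at a time, each for time $q_\alpha$. Thus
\[
K_k=\gamma\,\opt(\mv_\alpha)+\frac{k+1-\alpha}2\,T_\alpha=\gamma\binom{k+1}2-\frac{(\gamma-1)(k+1)+(\gamma+1)\alpha}{2}\,T_\alpha .
\]
Substituting $T_\alpha=k\prod_{j\le\alpha}(1-\gamma/D_j)$ gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

\begin{proof}
For real $z\in[2,n+1]$ and an integer $\alpha\ge0$, put $D_j=z(\gamma-2)+j(\gamma+2)$ and
\[
G_\alpha(z)=\Bigl(\gamma-1+\frac{(\gamma+1)\alpha}z\Bigr)\prod_{j=1}^\alpha\Bigl(1-\frac\gamma{D_j}\Bigr).
\]
All factors are positive, since $D_1-\gamma=z(\gamma-2)+2>0$ on this range. Let $G(z)=G_{\lfloor z/(\gamma+1)\rfloor}(z)$. Then $\Lambda_k(\gamma)=\gamma-1-G(k+1)$, so it suffices to show that $G$ is nonincreasing.

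At a breakpoint $z=\alpha(\gamma+1)$ we have $D_\alpha=\alpha\gamma^2$, and hence $G_\alpha(z)/G_{\alpha-1}(z)=\frac{\gamma}{\gamma-1/\alpha}\bigl(1-\frac1{\alpha\gamma}\bigr)=1$. So $G$ is continuous. Also $G_0$ is constant. It remains to consider $z=\alpha(\gamma+1)+r$ with $\alpha\ge1$ and $0\le r\le\gamma+1$. There
\begin{equation}\label{eq:deriv}
\frac{d}{dz}\ln G_\alpha=\gamma(\gamma-2)\sum_{j=1}^\alpha\frac1{D_j(D_j-\gamma)}-\frac{(\gamma+1)\alpha}{z(\gamma z-r)} .
\end{equation}
This is negative if $\gamma\le2$. Let $\gamma>2$, so that $D_0=z(\gamma-2)>0$. We have $D_j(D_j-\gamma)=D_j(D_{j-1}+2)\ge(D_{j-1}+1)(D_j+1)$. Since the $D_j$ form an arithmetic progression, telescoping gives
\[
\sum_{j=1}^\alpha\frac1{D_j(D_j-\gamma)}\le\frac\alpha{(D_0+1)(D_\alpha+1)} .
\]
With $P=\gamma(\gamma z-r)$, the derivative \eqref{eq:deriv} is therefore nonpositive provided that
\begin{equation}\label{eq:need}
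D_0P\le(D_0+1)(\gamma+1)(D_\alpha+1).
\end{equation}
Now $(\gamma+1)(D_\alpha+1)=P+\gamma+1-2r\ge P-(\gamma+1)$. So \eqref{eq:need} follows if $P\ge(\gamma+1)(D_0+1)$. Indeed, using $r\le\gamma+1\le z$,
\[
P-(\gamma+1)(D_0+1)=(\gamma+2)z-\gamma r-(\gamma+1)\ge(\gamma+2)z-(\gamma+1)^2>0.\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:lb}}

\subsection{Proof of Theorem~\ref{thm:det-lower}}\label{app:det-lower}

\begin{proof}
It suffices to treat the processing-time model. Run the algorithm on $\mx=\my=\mathbf 1$, and let $C_1\le\dots\le C_n$ be the completion times. Write $\alpha=\alpha_n\ge1$. Fix $i\le\alpha$ and sort $\ms=\ms(C_i)$ in nonincreasing order, so that $s_1=\dots=s_i=1$ and $\sum_{j>i}s_j\le C_i-i$.

Give each unfinished job a size just above its current service. This does not change the run up to time $C_i$, so robustness yields $K(C_i)\le\gamma\,\opt(\ms)$ in the limit. By Chebyshev's sum inequality,
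\begin{equation}\label{eq:attack}
\sum_{j<i}C_j+N_iC_i=K(C_i)\le\gamma\Bigl[\binom{i+1}2+\sum_{j>i}js_j\Bigr]\le\gamma\Bigl[\binom{i+1}2+\frac{n+1+i}2(C_i-i)\Bigr].
\end{equation}
Rearranging gives $D_{n,i}C_i\ge\gamma in+2\sum_{j<i}C_j$. By Lemma~\ref{lem:unit}(b), the completion times $C_i^*$ of $S_n$ satisfy this with equality. Since $D_{n,i}>0$, induction gives $C_i\ge C_i^*$ for all $i\le\alpha$.

Now take $i=\alpha$. The cost after $C_\alpha$ is at least $\opt(\mathbf 1-\ms)=\sum_{j>\alpha}(n+1-j)(1-s_j)$. Bound $\sum_{j>\alpha}js_j$ from below by the first inequality of \eqref{eq:attack}. This gives
\[
\alg\ge\Bigl(1+\frac1\gamma\Bigr)\Bigl(\sum_{j<\alpha}C_j+N_\alpha C_\alpha\Bigr)-(n+1)(C_\alpha-\alpha)+\binom{n+1-\alpha}2-\binom{\alpha+1}2,
\]
with equality for $S_n$. The coefficient of $C_\alpha$ is $(n+1-(\gamma+1)\alpha)/\gamma\ge0$, and those of the other $C_j$ are positive. Hence $\alg\ge K_{n,n}=(1+\Lambda_n(\gamma))\opt(\mathbf 1)$.
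\end{proof}

\subsection{Proof of Theorem~\ref{thm:rand-lower}}\label{app:rand-lower}

\begin{proof}
Let $\delta=6/(5n)$ and $H_j=\sum_{i\le j}1/i$, so that $\delta H_n=o(1)$. For $\tau\in(0,1]$, define the instance $\my^\tau$ by $y_j^\tau=\tau+\delta H_{j-1}$. Throughout, the prediction is $\my^1$ in the processing-time model, and the order $1,\dots,n$ in the ordinal model. Let $s_j(\tau)$ be the service of job $j$ at time $\tau$ in the run on $\my^1$; it depends on the random bits. Put
\[
Z(\tau)=\sum_{j=2}^n\min\Bigl\{1,\frac{(j-1)s_j(\tau)}\delta\Bigr\}.
\]

\paragraph{Step 1: Consistency bounds $Z$.}
Fix the random bits and consider the run on $\my^\tau$. No job completes before time $\tau$, so until then this run coincides with the run on $\my^1$. Let $d(i,j)$ be the service of job $i$ when job $j$ completes. Then $\alg\ge\sum_jy_j^\tau+\sum_{i<j}(d(i,j)+d(j,i))$.

Take $i<j$. If $i$ completes no later than $j$, then $d(i,j)+d(j,i)\ge y_i^\tau+s_j(\tau)$. Otherwise this sum is at least $y_j^\tau\ge y_i^\tau+\delta/(j-1)$. Summing over all pairs and using \eqref{eq:opt}, we get
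\[
\alg-\opt(\my^\tau)\ge\sum_{j=2}^n(j-1)\min\Bigl\{s_j(\tau),\frac\delta{j-1}\Bigr\}=\delta Z(\tau).
\]
Whenever the prediction is accurate for $\my^\tau$, it follows that
\[
\E[Z(\tau)]\le\frac\lambda\delta\binom{n+1}2(\tau+\delta H_n).
\]
In the ordinal model this holds for every $\tau$. In the processing-time model it holds for $\tau=1$, and $Z(\tau)\le Z(1)$. Set $\eta=1/2$ in the ordinal model and $\eta=1$ in the processing-time model. Then
\begin{equation}\label{eq:Z}
\int_0^1\E[Z(\tau)]\,d\tau\le\frac\lambda\delta\binom{n+1}2\bigl(\eta+o(1)\bigr).
\end{equation}

\paragraph{Step 2: The attack.}
Let $X_1=1$. For $j\ge2$, let $X_j$ be uniform on $(0,\delta/(j-1))$, independently of each other and of the algorithm. For $1\le i<j\le n-1$,
\[
\E\min\{X_{i+1},X_{j+1}\}=\int_0^{\delta/j}\Bigl(1-\frac{it}\delta\Bigr)\Bigl(1-\frac{jt}\delta\Bigr)dt=\frac\delta{2j}-\frac{\delta i}{6j^2}.
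\]
The sum of these terms over $i<j$ is $\frac{5\delta}{12}\cdot\frac{j-1}j$. By \eqref{eq:opt},
\[
\E[\opt(\mathbf X)]\le1+\delta H_n+\frac{5\delta n}{12}=\frac32+o(1).
\]

Fix the random bits and $\tau\le1$. If $X_j>s_j(\tau)$ for all $j\ge2$, then no job of $\mathbf X$ completes before time $\tau$. By the union bound, this event has probability at least $1-Z(\tau)$. The cost is at least $n$ times the first completion time. Averaging the robustness guarantee over $\mathbf X$ therefore gives
\[
n\Bigl(1-\int_0^1\E[Z(\tau)]\,d\tau\Bigr)\le\E[\alg]\le\gamma\Bigl(\frac32+o(1)\Bigr)\le n\Bigl(\frac34+o(1)\Bigr).
\]
So the left-hand side of \eqref{eq:Z} is at least $\frac14-o(1)$, and
\[
\lambda\ge(1-o(1))\frac{\delta}{2\eta n^2}=(1-o(1))\frac3{40\,\eta\,\gamma^3}.\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:ub}}

\subsection{Proof of Theorem~\ref{thm:rand-upper}}\label{app:rand-upper}

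\begin{proof}
We assume that $\gamma$ exceeds a sufficiently large absolute constant. All implied constants are absolute.

\paragraph{Step 1: Windows and the probe distribution.}
On the scale $\ln N_i$, the windows are intervals of length $\eps+3\eps^2\le2\eps$, spaced $\eps$ apart. This gives the following facts.
\begin{enumerate}[label=(W\arabic*),nosep]
\item Each index lies in at most two windows, and in $1+3\eps$ windows on average over $\xi$.
\item For each $k\in[n]$, some window contains every $\ell\le k$ with $N_\ell<e^{3/\gamma}N_k$.
\item Every $\ell\in W$ has $N_\ell\ge e^{-2\eps}N$. If $\theta>0$, then $N>\gamma/2$, and so $M=N_b-1\ge(1-3\eps)N$.
\end{enumerate}
Direct integration confirms that $\int_0^\gamma f(v)\min\{1,1/v\}\,dv=\mu$, and gives, for $(U,V)\sim\mathcal D$,
\begin{equation}\label{eq:f}
\int_0^\infty f^2=\frac56,\qquad\int_0^\gamma f=\frac34+\frac{\ln\gamma}2,\qquad\mu\,\E[UV]\le\frac5{12},\qquad\mu\,\E[V]=\frac13+\frac{\ln\gamma}2 .
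\end{equation}
In the processing-time model, the target of a probe satisfies $VL\le h/\gamma<y_J$.

\paragraph{Step 2: Consistency.}
Suppose the prediction is accurate, and write $h=x_b-x_{a-1}=\sum_{\ell\in W}\Delta_\ell$ in both models. The final target $\zeta$ of a probe is $VL$ in the processing-time model and $\theta^2h/\gamma^2$ in the ordinal model. In either case $\zeta<x_J$. So there is no interrupt, and the jobs complete in order.

Compared with the optimal schedule, a probe delays only the jobs $a,\dots,J-1$, each by at most $\zeta$. By (W3), $J-a\le(N-M)+UM\le N(U+3\eps)$. Condition on $\xi$. The probe is made with probability $\theta$, so by \eqref{eq:f} the expected total delay due to $W$ is at most
\[
(1+o(1))\,\beta\,\theta^3\frac{Nh}{\gamma^2},\qquad\text{where }\ \beta=\frac8{15}\cdot\frac13=\frac8{45}\ \text{ (processing times)},\quad\beta=\frac12\ \text{ (ordinal)}.
\]
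If $\theta>0$, then $1-\theta=\gamma/(2N)$. Since $\theta^3(1-\theta)\le27/256$,
\[
\beta\,\theta^3\frac{Nh}{\gamma^2}=4\beta\,\theta^3(1-\theta)\frac{N^2h}{2\gamma^3}\le\frac{27\beta}{64\gamma^3}\cdot\frac{N^2h}2 .
\]
By (W1) and (W3),
\[
\E\sum_W\frac{N^2h}2\le e^{4\eps}(1+3\eps)\sum_\ell\Delta_\ell\frac{N_\ell^2}2\le(1+o(1))\,\opt(\mx).
\]
The constant $27\beta/64$ equals $3/40$ and $27/128$ in the two models, as claimed.

\paragraph{Step 3: Robustness, the cost of the turns.}
Fix any instance and prediction, and condition on $\xi$. We define an index $k$ and truncated sizes $w_1,\dots,w_k$, with $w_0=0$.
\begin{itemize}[nosep]
\item In the processing-time model, $k$ is the first index with $x_k\ne y_k$, and $w_i=\min\{x_i,y_i\}$.
\item In the ordinal model, $k$ is the first index with $x_k<x_{k-1}$, and $w_i=x_i$.
\end{itemize}
If there is no such index, let $k=n$. In both models $w_1\le\dots\le w_{k-1}$. The run is interrupted or ends no later than the moment at which job $k$ reaches service $w_k$. The \emph{turn cost} is the cost, before the interrupt, of the time spent processing jobs in their own turns.

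For a height $t\ge0$, let $I(t)=\{i\le k:w_i>t\}$ and $c(t)=|I(t)|$. When $c(t)>0$, let $\ell(t)=\min I(t)$. Then
\[
c(t)\ge k-\ell(t),\qquad w_{\ell(t)-1}\le t<w_{\ell(t)} .
\]
Serving a job $i\in I(t)$ from height $t$ to $t+dt$ in its own turn costs $N_i\,dt\le N_{\ell(t)}\,dt$. Let $W=\{a,\dots,b\}\ni k$ be the window given by (W2), and let $R=\{t:c(t)>0,\ \ell(t)\in W\}$.

\emph{Heights outside $R$.} If $c(t)>0$ and $t\notin R$, then $N_{\ell(t)}\ge e^{3/\gamma}N_k$. Hence
\[
c(t)\ge N_{\ell(t)}-N_k\ge(1-e^{-3/\gamma})N_{\ell(t)}\ge\frac{2N_{\ell(t)}}\gamma .
\]
These heights contribute at most $\frac\gamma2\int_{R^c}c^2$ to the turn cost.

\emph{Heights in $R$.} Here $I(t)\subseteq W$ and $N_{\ell(t)}\le N$. If $\theta=0$, then $N\le\gamma/2$, and these heights contribute at most $\frac\gamma2\int_Rc$. Suppose now that $\theta>0$ and $R\ne\emptyset$. Define
\[
m(t)=|\{j>b:x_j>t\}|,\qquad B=\int_0^\infty m(t)^2\,dt .
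\]
A job of $I(t)$ can be served at height $t$ in its own turn, before the interrupt, only in two cases. Either $W$ has no probe, or $x_J$ exceeds the target that the probe has reached by then. Let $p(t)$ be the probability of the second event, given that $W$ has a probe. We bound $\int_Rp^2$ in each model.

In the processing-time model, $R\subseteq[y_{a-1},y_b)$, so $R$ has measure at most $h$. Dropping the indicator from the density of $\mathcal D$, and then using Cauchy--Schwarz and \eqref{eq:f},
\[
p(t)=\Pr[x_J>VL]\le\frac1{\mu M}\int_0^\infty f(v)\,m(vL)\,dv\le\frac1{\mu M}\sqrt{\frac{5B}{6L}} .
\]
Substituting the value of $L$ gives $\int_Rp^2\le\bigl(\frac5{4\mu}\bigr)^2\frac{\gamma^2B}{\theta^2M^2}$.

In the ordinal model, $R\subseteq[x_{a-1},\infty)$ and $p(t)=m\bigl(\theta^2(t-x_{a-1})/\gamma^2\bigr)/M$. A change of variables gives $\int_Rp^2\le\frac{\gamma^2B}{\theta^2M^2}$.

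Let $\rho=\frac5{4\mu(1-3\eps)}$, so that $1\le\rho\le1+O(\eps)$. By (W3), in both models $\int_R(N\theta p)^2\le\rho^2\gamma^2B$. Since $N(1-\theta)=\gamma/2$, the expected contribution of $R$ is at most
\[
\int_Rc\,N\bigl(1-\theta+\theta p\bigr)\le\frac\gamma2\int_Rc+\rho\gamma\sqrt{B\int_Rc^2}\le\frac{\rho\gamma}2\Bigl(\int_R(c+c^2)+B\Bigr).
\]
The final bound also covers the cases $\theta=0$ and $R=\emptyset$, with $m$ and $B$ defined as above.

Since $k\le b$, at least $c(t)+m(t)$ jobs have size greater than $t$. By \eqref{eq:opt}, $\opt(\mx)\ge\frac12\bigl(\int_0^\infty(c+c^2)+B\bigr)$. Adding the two ranges of heights, the expected turn cost is at most $\rho\gamma\,\opt(\mx)$.

\paragraph{Step 4: Robustness, the cost of the probes.}
In the ordinal model, a probe needs processing in turn $i$ only while $s_i\ge x_{i-1}$, and then at most $\gamma^{-2}$ units per unit given to job $i$. By (W1), all probes together cost at most $2\gamma^{-2}$ times the turn cost.

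In the processing-time model, consider any window $\{a,\dots,b\}$ with $\theta>0$. Its probe is run only if $a\le k$, and it costs at most $N\min\{x_J,h/\gamma\}$. There are two cases.

If $N_b<e^\eps N_k$, the window contains the index $i=\min\{b,k\}$, which satisfies $N_k\le N_i<e^\eps N_k$. There are at most four such windows. By \eqref{eq:f}, $\Pr[J=j]\le\frac1{\mu M}\int_0^\gamma f=O(\ln\gamma)/M$ for each $j$. So these probes have expected cost $O(\ln\gamma)\sum_jx_j$.

If $N_b\ge e^\eps N_k$, then $b<k$ and $k-b\ge(1-e^{-\eps})N_b\ge\eps N/2$. Every $t\in[y_{a-1},y_b)$ has $c(t)\ge k-b$. Hence
\[
\frac{Nh}\gamma\le\frac2{\eps\gamma}\int_{y_{a-1}}^{y_b}c=2\eps\int_{y_{a-1}}^{y_b}c .
\]
By (W1), these intervals cover each height at most twice. So these probes cost at most $4\eps\int_0^\infty c\le4\eps\sum_jx_j$ in total.

Finally, $\sum_jx_j\le\opt(\mx)$, and by Lemma~\ref{lem:rr} the cost after the interrupt is at most $2\,\opt(\mx)$. In both models,
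\[
\E[\alg]\le\bigl(\rho\gamma+O(\ln\gamma)\bigr)\opt(\mx)=\bigl(\gamma+O(\sqrt\gamma)\bigr)\opt(\mx).\qedhere
\]
\end{proof}

\end{document}
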